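\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\Ln}{\mathcal L}
\newcommand{\Un}{\mathcal U}

\title{Spectrum of Sizes for Perfect $(n-2)$-Deletion-Correcting\\ Codes of Every Length $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perfect deletion-correcting codes with the same parameters need not have the same size. For codes of length $n$ correcting $n-2$ deletions, the set of possible sizes was known for $n=3$ and, with two codes in doubt, for $n=4$. We construct these two codes, which completes length four for every alphabet size $q$. We then determine the set of sizes for every $n$ and all $q\ge q_0(n)$. It is the full interval allowed by the counting bounds unless $n-1$ divides $2q$ or $2(q-1)$. In those cases a bounded number of sizes at one end may be missing, and we characterize them by a finite condition, made explicit for $n=5,6,7$. For every $n\ge5$ some size is missing for infinitely many $q$, and for large $n$ the set of sizes need not be an interval.
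\end{abstract}

\section{Introduction}

A channel that loses synchronization, as can happen in magnetic recording or in DNA replication, drops symbols without telling the receiver where. The theory of codes for such channels goes back to Levenshte\u{\i}n \cite{Lev65}.

Let $X$ be an alphabet of $q$ letters. For a word $w\in X^n$, let $D_t(w)$ be the set of subsequences of $w$ of length $n-t$. A set $\C\subseteq X^n$ is an \emph{$(n,t)_q$-deletion-correcting code}, or $(n,t)_q$-DCC, if the sets $D_t(w)$, $w\in\C$, are pairwise disjoint. It is \emph{perfect} if they also cover $X^{n-t}$ \cite{Lev91}. Since $|D_t(w)|$ varies with $w$, perfection does not fix $|\C|$. Chee, Ge, and Ling \cite{CGL} therefore asked for the \emph{spectrum}
\[
\Spec(q,n,t)=\{|\C| : \C\text{ is a perfect }(n,t)_q\text{-DCC}\}.
\]
The cases $t\ge n-1$ are elementary. Our subject is $t=n-2$.

\section{State of affairs}

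Put
\[
DL(q,n)=\left\lceil\frac qn\left\lceil\frac{2q}{n-1}\right\rceil\right\rceil,\qquad
DU(q,n)=\left\lfloor\frac qn\left\lfloor\frac{2(q-1)}{n-1}\right\rfloor\right\rfloor+q,
\]
and let $I(q,n)$ be the set of integers from $DL(q,n)$ to $DU(q,n)$. Then $\Spec(q,n,n-2)\subseteq I(q,n)$. The upper bound is due to Bours \cite{Bours} and the lower bound to Chee, Ge, and Ling \cite{CGL}.

\begin{theorem}[Chee, Ge, and Ling \cite{CGL}]\label{CGL}
$\Spec(q,3,1)=I(q,3)$ for all $q$. The equality $\Spec(q,4,2)=I(q,4)$ fails for $q\in\{4,6\}$ and holds for all other $q$, with $19$ possible exceptions, the largest being $52$.
\end{theorem}

Wei and Ge \cite{WG} took up these $19$ values and decided every size but two. They left open whether $DL(19,4)=62$ lies in $\Spec(19,4,2)$ and whether $DL(34,4)=196$ lies in $\Spec(34,4,2)$.

For $n\ge5$, the work known to us concerns existence or maximum size. Perfect codes of lengths five, six, and seven are constructed in \cite{Bours,SWY,WY}. For length five, Wang \cite{Wang} obtained perfect codes of maximum size for all but five values of $q$; their size is $DU(q,5)-1$ when $q\equiv7,9\pmod{10}$ and $DU(q,5)$ otherwise. A directed balanced incomplete block design gives a perfect code of size $DU(q,n)$, and these designs exist for all large $q$ satisfying the divisibility conditions; see \cite{BDHJ} for references. We know of no $n\ge5$ for which the spectrum had been determined for large $q$.

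Theorem~\ref{CGL} suggests that $\Spec(q,n,n-2)=I(q,n)$ whenever $q$ is large compared with $n$. We show that this is false for every $n\ge5$, and we find the correct statement. Our results are the following.
\begin{enumerate}
\item Both codes left open by Wei and Ge exist, so $\Spec(q,4,2)$ is now known for every $q$ (Theorem~\ref{four}).
\item For every $n\ge3$ and all $q\ge q_0(n)$, we give a necessary and sufficient condition for an integer to lie in $\Spec(q,n,n-2)$ (Theorem~\ref{main}). The spectrum is $I(q,n)$ unless $n-1$ divides $2q$ or $2(q-1)$. In these two cases the missing sizes are read off from two semigroups that depend only on $n$ and can be computed by a finite search.
\item For $n=5,6,7$ and large $q$, we list the missing sizes (Corollary~\ref{567}).
\item For large $n$ and $q\ge q_0(n)$, we decide in closed form when $DL(q,n)$ is attained, and we show that the spectrum can have an interior gap (Corollary~\ref{gap}).
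\end{enumerate}

For general $n$ we first choose the few codewords that have a repeated letter, and then cover what remains by decomposing dense graphs into cliques. Removing a sparse structure before applying a decomposition theorem is the method used for ordinary packings and coverings by Caro and Yuster \cite{CY} and by Chee, Colbourn, Ling, and Wilson \cite{CCLW}. The new issue here is that the sparse structure must itself be covered by words, with each letter repeated in exactly one of them.

\section{Mathematical preliminaries}

\subsection{Packings and excess}

Throughout, $n\ge3$ and words have length $n$. We write $x^j$ for $j$ consecutive copies of $x$. Let $D(w)=D_{n-2}(w)$, the set of ordered pairs \emph{covered} by $w$. A \emph{packing} is a finite set $W$ of words, over any alphabet, for which the sets $D(w)$ are pairwise disjoint. A perfect $(n,n-2)_q$-DCC is thus a packing that covers $X^2$.

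Let $\alpha_w(x)$ be the number of occurrences of $x$ in $w$. The letter $x$ is \emph{single} in $w$ if $\alpha_w(x)=1$, and \emph{repeated} if $\alpha_w(x)\ge2$. Let $R(w)$ be the set of repeated letters, and put $\kappa(w)=\sum_{x\in R(w)}(\alpha_w(x)-1)$, so that $w$ has $n-\kappa(w)$ distinct letters.

Distinct letters $x,y$ of $w$ are \emph{interleaved} if $w$ covers both $(x,y)$ and $(y,x)$. Otherwise they are \emph{separated}, and one of them \emph{precedes} the other. Let $i_w(x)$ be the number of letters interleaved with $x$. In a packing, a letter is repeated in at most one word, two letters lie together in at most two words, and two letters interleaved in one word lie together in no other.

The \emph{degree} $d_w(x)$ is the number of pairs in $D(w)$ that contain $x$, with $(x,x)$ counted twice. The \emph{loopless degree} $d^\circ_w(x)$ ignores $(x,x)$. The \emph{excess} of $x$ in $w$ is
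\[
e_w(x)=(n-1)\alpha_w(x)-d_w(x).
\]
A subscript $W$ denotes the sum over $w\in W$. The \emph{total excess} of $W$ is the even number
\begin{equation}\label{total}
\sum_x e_W(x)=n(n-1)|W|-2\sum_{w\in W}|D(w)|.
\end{equation}
A \emph{filler} of $w$ is a single letter of excess zero. A word is \emph{thin} if its repeated letters occur exactly twice and are pairwise interleaved.

\begin{lemma}\label{basic}
Let $x$ be a letter of $w$, and write $\alpha=\alpha_w(x)$ and $\kappa=\kappa(w)$.
\begin{enumerate}
\item[(i)] We have $e_w(x)\ge0$ and
\[
e_w(x)=\begin{cases}\kappa-i_w(x)&\text{if }\alpha=1,\\ (\alpha-1)(n-1)+\kappa-i_w(x)-2&\text{if }\alpha\ge2.\end{cases}
\]
\item[(ii)] A filler is interleaved with every repeated letter, and a word with a filler is thin.
\item[(iii)] Suppose $w$ is thin. If $x$ is single, then $e_w(x)$ is the number of repeated letters separated from $x$. If $x$ is repeated, then $e_w(x)$ is $2\kappa-2$ plus the number of single letters separated from $x$; in particular $e_w(x)\le n-2$.
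\item[(iv)] If $\alpha\ge2$ and $w$ has positive total excess, then $e_w(x)>(\alpha-2)(n-1)$.
\item[(v)] If $u$ precedes $v$ and $u'$ precedes $v'$ in $w$, then $u$ precedes $v'$ or $u'$ precedes $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula in (i) follows from $d^\circ_w(x)=n-\kappa-1+i_w(x)$. If $x$ is single, then $i_w(x)\le|R(w)|\le\kappa$. Equality throughout means that each repeated letter occurs twice, once on each side of $x$, which gives (ii). If $x$ is repeated, then $i_w(x)\le n-\kappa-1$, so $e_w(x)\ge(\alpha-2)(n-1)+2\kappa-2$. This completes (i) and proves (iv) when $\kappa\ge2$.

A thin word has $\kappa$ repeated and $n-2\kappa$ single letters, so (iii) follows from (i). If $\kappa=1$, then (iii) shows that the repeated letter carries half of the total excess, which completes (iv). For (v), consider which of $u,u'$ has the earlier last occurrence.
\end{proof}

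\subsection{Graphs}

A graph is \emph{$K_n$-divisible} if $n-1$ divides every degree and $\binom n2$ divides the number of edges. The next theorem was first stated by Gustavsson.

\begin{theorem}[see Barber, K\"uhn, Lo, and Osthus \cite{BKLO}]\label{dec}
For each $n\ge3$ there is $\varepsilon>0$ such that, for all large $q$, the edges of every $K_n$-divisible graph with $q$ vertices and minimum degree at least $(1-\varepsilon)q$ can be partitioned into copies of $K_n$.
\end{theorem}

The following fact comes from the switching argument of Erd\H{o}s and Sachs \cite{ES}.

\begin{lemma}\label{girth}
If $k$ is large in terms of $\Delta$, then every sequence of $k$ integers in $[1,\Delta]$ with even sum is the degree sequence of a graph with no cycle of length three or four.
\end{lemma}

\begin{proof}
Among graphs without such cycles whose degrees do not exceed the prescribed ones, take one with the most edges. Suppose some vertex is deficient. By parity there are deficient vertices $u,v$, where $u=v$ is allowed if $u$ lacks at least two edges. By maximality, every deficient vertex is within distance three of $u$. Hence, for large $k$, some edge $xy$ has both ends at distance at least four from $u$ and from $v$. Replacing $xy$ by $ux$ and $vy$ creates no short cycle and gains an edge, a contradiction.
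\end{proof}

\subsection{Golomb rulers}

A \emph{Golomb ruler} with $k$ marks is a sequence of integers $0=g_0<\dots<g_{k-1}$ whose differences $g_j-g_i$, $i<j$, are distinct. Let $G(k)$ be the least possible value of $g_{k-1}$. Then $G(k)=O(k^2)$ \cite{ET}, and the rulers $0,1,3$ and $0,1,4,6$ give $G(3)\le3$ and $G(4)\le6$. A shortest ruler with $k\ge2$ has an odd mark, since otherwise it could be halved.

\section{The spectrum $\Spec(q,4,2)$}

\begin{lemma}\label{19}
$62\in\Spec(19,4,2)$.
\end{lemma}

\begin{proof}
The alphabet consists of the seven digits $\mathtt 0,\dots,\mathtt 6$ and the twelve symbols $\mathtt a,\dots,\mathtt f,\mathtt A,\dots,\mathtt F$. Take the following $54$ words.
\begin{center}\ttfamily
\begin{tabular}{ccccccccc}
d01a&D23A&a4ad&A4AD&e4Be&E4bE&df4F&DF4f&bc4C\\
e02b&E13B&b5be&B5BE&f5Cf&F5cF&ed5D&ED5d&ca5A\\
f03c&F12C&c6cf&C6CF&d6Ad&D6aD&fe6E&FE6e&ab6B\\[6pt]
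BC4c&BaF0&baf1&cBD1&ACe1&0DeC&1DEc&1eFA&1fdb\\
CA5a&CbD0&cbd2&aCE2&BAf2&0EfA&2EFa&2fDB&2dec\\
AB6b&AcE0&ace3&bAF3&CBd3&0FdB&3FDb&3dEC&3efa
\end{tabular}
\end{center}
Each column of three words is an orbit of the permutation
\[
(\mathtt{a\,b\,c})(\mathtt{A\,B\,C})(\mathtt{d\,e\,f})(\mathtt{D\,E\,F})(\mathtt{1\,2\,3})(\mathtt{4\,5\,6}),
\]
except that the adjacent digits in \texttt{E13B} have been exchanged. The exchange affects only a pair of digits. So, for all other pairs $(x,y)$, it suffices to check one $x$ from each orbit. The letters $y$ that follow $x$, grouped by word, are listed below; when $x$ is a digit, digits $y$ are omitted.
\begin{center}\ttfamily
\begin{tabular}{c|l@{\qquad}c|l}
a&4ad D 5A b6B F0 f1 CE2 ce3&0&a b c DeC EfA FdB\\
A&4AD d 5a B6b cE0 Ce1 f2 F3&1&a B C DEc eFA fdb\\
d&01a 6Ad f4F 5D 2 3 B b ec EC&4&ad AD Be bE F f C c\\
D&23A 6aD F4f 5d 0 1 eC Ec B b
\end{tabular}
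\end{center}
Thus every pair that is not a pair of digits is covered exactly once. The pairs of digits covered are $(i,j)$ with $0\le i<j\le3$, once each. The eight words
\begin{center}\ttfamily 3453\quad 4204\quad 3262\quad 5215\quad 0506\quad 6310\quad 6654\quad 1416\end{center}
cover the other $43$ pairs of digits exactly once. (Together with \texttt{0123}, they are a relabeling of the perfect $(4,2)_7$-DCC of size nine in \cite{CGL}.)
\end{proof}

\begin{lemma}\label{34}
$196\in\Spec(34,4,2)$.
\end{lemma}

\begin{proof}
We follow the pattern of the incomplete directed packings in \cite[Section~4]{CGL}. The alphabet consists of $a_i,b_i$ for $i\in\Z_{12}$, together with the ten letters of $H=\{u_j,v_j,z_j:j\in\Z_3\}\cup\{\infty\}$. Develop the $13$ words below by adding $0,1,\dots,11$ to all subscripts. The column $ab$ lists the differences $j-i$ of the covered pairs $(a_i,b_j)$, and similarly for $aa$, $ba$, $bb$. The last two columns list the letters before and after the letter of $H$, with subscripts reduced modulo $3$.
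\[
\begin{array}{l|c|c|c|c|l|l}
\text{word}&aa&ab&ba&bb&\text{before}&\text{after}\\\hline
(a_0,u_0,a_7,a_0)&7,0,5&&&&a_0&a_1a_0\\
(b_0,u_0,b_0,a_{11})&&&11&0&b_0&b_0a_2\\
(a_2,b_1,b_2,u_0)&&11,0&&1&a_2b_1b_2&\\
(a_1,u_0,b_2,b_7)&&1,6&&5&a_1&b_2b_1\\\hline
(a_9,b_0,b_{11},v_0)&&3,2&&11&a_0b_0b_2&\\
(b_1,a_4,a_2,v_0)&10&&3,1&&b_1a_1a_2&\\
(v_0,a_7,b_0,b_2)&&5,7&&2&&a_1b_0b_2\\
(v_0,a_3,a_5,b_1)&2&10,8&&&&a_0a_2b_1\\\hline
(a_3,b_0,b_7,z_0)&&9,4&&7&a_0b_0b_1&\\
(b_2,a_{10},a_{11},z_0)&1&&8,9&&b_2a_1a_2&\\
(z_0,b_0,b_{10},a_0)&&&0,2&10&&b_0b_1a_0\\
(z_0,b_2,a_8,a_7)&11&&6,5&&&b_2a_2a_1\\\hline
(b_0,b_3,b_9,a_7)&&&7,4,10&3,9,6&&
\end{array}
\]
Each of $u_0,v_0,z_0$ has each of the six classes once before it and once after it. Every difference occurs once in each of the four columns, except that $3,4,6,8,9$ are absent from $aa$ and $4,8$ are absent from $bb$. The pairs with these differences, and the pairs joining $\infty$ to a letter outside $H$, are covered exactly once by
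\[
(\infty,a_i,a_{i+4},a_{i+8}),\ (\infty,b_i,b_{i+4},b_{i+8})\ \ (0\le i\le3),\qquad
(a_i,a_{i+3},a_{i+6},a_{i+9})\ \ (0\le i\le2)
\]
and their reversals. Finally, place on $H$ the perfect $(4,2)_{10}$-DCC of size $18$ from \cite[Lemma~7.3]{CGL}. The total is $156+22+18=196$.
\end{proof}

\begin{theorem}\label{four}
There exist a perfect $(4,2)_{19}$-DCC of size $62$ and a perfect $(4,2)_{34}$-DCC of size $196$. Together with \cite{CGL,WG}, this determines $\Spec(q,4,2)$ for every $q$.
\end{theorem}

\section{Necessary conditions on the size}

\subsection{Two semigroups}

For an integer $N$, define
\[
a(N)=nN-q\left\lceil\frac{2q}{n-1}\right\rceil,\qquad
b(N)=q\left\lfloor\frac{2(q-1)}{n-1}\right\rfloor-n(N-q).
\]
Then $N\in I(q,n)$ if and only if $a(N)\ge0$ and $b(N)\ge0$.

Call a packing $W$ an \emph{$\Ln$-witness} if $n-1$ divides every $d_W(x)$, or equivalently every $e_W(x)$. Call it a \emph{$\Un$-witness} if $n-1$ divides every $d_W^\circ(x)$. Their \emph{values} are, respectively,
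\[
\frac1{n-1}\sum_x e_W(x)\qquad\text{and}\qquad
\frac1{n-1}\sum_x d^\circ_W(x)+n\bigl(\ell(W)-|W|\bigr),
\]
where $\ell(W)$ is the number of letters repeated in some word. Let $\Ln_n$ and $\Un_n$ be the sets of values of $\Ln$-witnesses and $\Un$-witnesses. The empty packing and disjoint unions show that both sets contain $0$ and are closed under addition.

Deleting a word of total excess zero from an $\Ln$-witness leaves a witness of the same value. So does deleting from a $\Un$-witness a word that is constant or has no repeated letter. A witness with no such words is \emph{reduced}. A reduced $\Ln$-witness of value $M$ has at most $(n-1)M/2$ words. A reduced $\Un$-witness of value $M$ has $|W|\le\ell(W)$, and each of its letters has loopless degree at least $n-1$, so it has at most $M$ letters. Membership in either set is therefore decided by a finite search. Every value $M$ is \emph{admissible}, meaning that $M\ge0$ and $(n-1)M$ is even.

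\begin{proposition}\label{nec}
Let $N\in\Spec(q,n,n-2)$. If $n-1$ divides $2q$, then $a(N)\in\Ln_n$. If $n-1$ divides $2(q-1)$, then $b(N)\in\Un_n$.
\end{proposition}

\begin{proof}
A perfect code $\C$ of size $N$ has $d_\C(x)=2q$, $d_\C^\circ(x)=2(q-1)$, and $\ell(\C)=q$. By \eqref{total}, its total excess is $n(n-1)N-2q^2$. So in each case $\C$ is a witness with the stated value.
\end{proof}

\subsection{Members}

Each $*$ in a word stands for a new letter used nowhere else. By Lemma~\ref{basic}(iii), in the word
\begin{equation}\label{star}
x\,{*}^{\,n-2-j}\,x\,y_1\cdots y_j\qquad(0\le j\le n-2)
\end{equation}
the letter $x$ has excess $j$, each $y_i$ has excess $1$, and each $*$ is a filler.

\begin{lemma}\label{members}
\begin{enumerate}
\item[(i)] $\Ln_n$ contains every admissible $M>G(\lfloor n/2\rfloor+1)$.
\item[(ii)] $\Un_n$ contains $n$ and every admissible $M>cn$, where $c$ is an absolute constant.
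\item[(iii)] If $n$ is odd, then $(n+1)/2\in\Ln_n\cap\Un_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a shortest ruler with $k=\lfloor n/2\rfloor+1$ marks. For each $x\in\Z_M$ take the word \eqref{star} with $y_i=x+g_i$, $1\le i\le k-1$. The differences of the ruler are distinct and nonzero modulo $M$, so this is a packing. If $n$ is odd, every $x\in\Z_M$ has excess $2(k-1)=n-1$. If $n$ is even, then $M$ is even. Choose an odd mark $g_j$, and for odd $x$ omit $x+g_j$ and use one more $*$. Again every $x\in\Z_M$ has excess $n-1$.

(ii) The words $x_1^2x_2\cdots x_{n-1}$, $z^{n-1}x_1$, and $x_i^{n-1}z$ for $2\le i\le n-1$ form a witness of value $n$.

Let $\eta=1$ for odd $n$ and $\eta=2$ for even $n$. Write $\eta(n-1)/2=\binom k2+i$ with $0\le i<k$, so that $2\le k\le n-1$ and $G(k)=O(n)$. For $v>2G(k)$, take a shortest ruler with $k$ marks and the words
\[
x\,(x+g_1)\cdots(x+g_i)\,x^{n-k}\,(x+g_{i+1})\cdots(x+g_{k-1}),\qquad x\in\Z_v.
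\]
The covered pairs of distinct letters have as differences those of the ruler and $-g_1,\dots,-g_i$. These are distinct and nonzero modulo $v$. So this is a packing in which every loopless degree is $\eta(n-1)$, and its value is $\eta v$.

(iii) Let $h=(n+1)/2$. The word $x_1\cdots x_{h-1}\,x_1\cdots x_{h-1}\,x_{h-1}$ is an $\Ln$-witness of value $h$. The two words $x_1^hx_2\cdots x_h$ and $x_h^hx_{h-1}\cdots x_1$ form a $\Un$-witness of value $h$.
\end{proof}

\begin{lemma}\label{sporadic}
$6\in\Ln_6$, $4\in\Un_6$, and $5\in\Un_7$.
\end{lemma}

\begin{proof}
For the first claim take the words $x_i\,{*}\,x_i\,y_{i+1}\,x_{i+1}\,y_i$ and $y_i\,{*}\,{*}\,y_i\,y_{i+1}\,x_{i+2}$, $i\in\Z_3$. Every $x_i$ and $y_i$ has excess five. For the second take \texttt{123114}, \texttt{422222}, \texttt{433333}. For the third take \texttt{1231145}, \texttt{4222222}, \texttt{5444444}, \texttt{5333333}. In the last two packings every loopless degree is $n-1$ and $\ell(W)=|W|$.
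\end{proof}

\subsection{Nonexistence}

Let $W$ be a reduced $\Ln$-witness of value $M>0$. Every word of $W$ has a repeated letter. Put $m(x)=e_W(x)/(n-1)$ and $S=\{x:m(x)>0\}$, so that $|S|\le\sum_xm(x)=M$. Lemma~\ref{basic}(iv) gives
\begin{equation}\label{m}
m(x)\ge\alpha_w(x)-1\quad(x\in R(w)),\qquad\text{and hence}\qquad K:=\sum_{w\in W}\kappa(w)\le M.
\end{equation}
Call $x$ \emph{active} in $w$ if $e_w(x)>0$. Active letters belong to $S$, and every letter of $w$ is either active or a filler.

The part of the next lemma that concerns $\Un_n$ is the usual argument that the leave of a packing cannot be too small.

\begin{lemma}\label{half}
If $n\ge5$, then neither $\Ln_n$ nor $\Un_n$ contains an integer $M$ with $0<M<(n+1)/2$.
\end{lemma}

\begin{proof}
A reduced $\Un$-witness of value $M>0$ has at most $M$ letters, so $n-1\le d_W^\circ(x)\le2(M-1)$ for each of them.

Now let $W$ be a reduced $\Ln$-witness of value $M>0$. If all its words are thin, Lemma~\ref{basic}(iii) shows that $e_W(x)$ is at most the number of covered pairs joining $x$ to other letters of $S$. Thus $n-1\le2(|S|-1)\le2(M-1)$.

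Otherwise some word $w$ has no filler, so each of its letters has $m(x)\ge\max\{1,\alpha_w(x)-1\}\ge\alpha_w(x)/2$. Hence $M\ge n/2$. If $M=n/2$, then every letter of $w$ occurs twice, $S=R(w)$, and $m(x)=1$ on $S$. No letter is left to be repeated in another word, so $W=\{w\}$. By Lemma~\ref{basic}(i), $i_w(x)=n/2-2$ for all $x\in S$, so each letter is separated from exactly one other. Lemma~\ref{basic}(v) then allows only one separated pair, which forces $n=4$.
\end{proof}

\begin{lemma}\label{upton}
For all sufficiently large $n$, no integer in $[1,n]$ other than $(n+1)/2$ belongs to $\Ln_n$.
\end{lemma}

\begin{proof}
Let $W$ be a reduced $\Ln$-witness of value $M\in[1,n]$. Implied constants in this proof are absolute. Let $\sigma(w)$ be the number of active single letters of $w$. For $x\in R(w)$ put $f(x)=e_W(x)-e_w(x)$. Since $x$ is single wherever else it occurs, $f(x)\le K-\kappa(w)$.

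\emph{Step 1: an identity.} For $x\in R(w)$, the number
\[
e_W(x)-(\alpha_w(x)-1)(n-1)=\kappa(w)-i_w(x)-2+f(x)
\]
is a nonnegative multiple of $n-1$ by \eqref{m}, and it is at most $K-2\le n-2$. So it is zero. That is, $m(x)=\alpha_w(x)-1$ and
\begin{equation}\label{id}
i_w(x)=\kappa(w)-2+f(x).
\end{equation}
As $i_w(x)\le n-\kappa(w)-1$, we get $\kappa(w)\le(n+1)/2$. A letter of $S$ that is repeated nowhere has $e_W(x)\le K\le n$, so $m(x)=1$.

Let $\rho(w)$ be the largest size of a set of pairwise separated letters in $R(w)$. Any other word contains at most $\rho(w)$ letters of $R(w)$. If $\rho=\rho(w)\ge2$, then $w$ has no filler. Each single letter is interleaved with at most one of the $\rho$ separated letters, so one of these has $i_w(x)\le\kappa(w)-\rho+\sigma(w)/\rho$. By \eqref{id},
\begin{equation}\label{rho}
\rho(w)(\rho(w)-2)\le\sigma(w).
\end{equation}
This is trivial for $\rho(w)=1$. In particular $\rho(w)=O(\sqrt n)$.

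\emph{Step 2: big and small words.} Call a word \emph{big} if it has more than $n/10$ active letters, and \emph{small} otherwise. Since $|S|\le n$ and two letters lie together in at most two words, there are $O(1)$ big words. A word that is not thin has $n-\kappa(w)\ge(n-1)/2$ active letters, so small words are thin. Let $T$ be the set of letters of $S$ that are not repeated in a big word, and let $\tau=|T|$. By Step 1,
\[
M=\tau+\sum_{w\text{ big}}\kappa(w),\qquad\sum_{w\text{ small}}\kappa(w)\le\tau.
\]

Let $\omega(y)$ be the sum of $\kappa(w)$ over the words in which $y$ is active. We claim that
\begin{equation}\label{omega}
\omega(y)\ge0.9n\qquad(y\in T).
\end{equation}
If $y$ is repeated nowhere, then $\omega(y)\ge e_W(y)=n-1$. If $y$ is repeated in a small word $w$, then Lemma~\ref{basic}(iii) gives $n-1=e_W(y)\le\kappa(w)+\sigma(w)-2+\omega(y)$, and $\kappa(w)+\sigma(w)\le n/10$.

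Next, if $w$ is big and $\sigma(w)\le n/20$, then
\begin{equation}\label{kappa}
\kappa(w)\ge\tfrac12(n-\sigma(w))-10.
\end{equation}
If $w$ is not thin, this follows from $n-\kappa(w)=|R(w)|+\sigma(w)\le\kappa(w)+\sigma(w)$. If $w$ is thin, then $|R(w)|>n/20$ and every other word contains at most one letter of $R(w)$. So $\sum_{x\in R(w)}f(x)\le K\le n$, and some $x\in R(w)$ has $f(x)<20$. Now $n-1\le2\kappa(w)-2+\sigma(w)+f(x)$ gives \eqref{kappa}.

An active single letter of a big word lies in $T$ or is repeated in another big word. Hence a big word containing at most one letter of $T$ has $\sigma(w)=O(\sqrt n)$, and so $\kappa(w)\ge n/2-O(\sqrt n)$.

\emph{Step 3: the number of big words.} Suppose $\tau\ge2$, and fix two letters of $T$. By \eqref{omega}, the values $\kappa(w)$ of the words in which both are active sum to at least $0.8n$. There are at most two such words, and each has $\kappa(w)\le(n+1)/2$. So there are exactly two, and each has $\kappa(w)\ge0.3n-1/2$ and is big. By \eqref{omega} again, every letter of $T$ is active in both. Every other word therefore contains at most one letter of $T$, and a third big word would give $K>n$.

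If $\tau\le1$, the last sentence of Step 2 allows at most two big words. When $\tau=1$, \eqref{omega} requires two. When $\tau=0$, all words are big.

So there are exactly two big words unless $W=\{w\}$. In the latter case, $w$ is not thin, since a repeated letter would then have excess between $1$ and $n-2$. It has no single letter, since that letter would have excess between $1$ and $\kappa(w)<n-1$. Hence $n-\kappa(w)=|R(w)|\le\kappa(w)=M$. Thus $n/2\le M\le(n+1)/2$, and $M=(n+1)/2$ by Lemma~\ref{half}.

\emph{Step 4: two big words are impossible.} Let them be $w_1,w_2$, put $\kappa_i=\kappa(w_i)$, and let $\rho=\max_i\rho(w_i)$. Then $\kappa_1+\kappa_2+\tau\le n$ and $\sigma(w_i)\le\tau+\rho$. A small word contains at most one letter of $T$, and this must be its only repeated letter. So there are at most $\tau$ small words, and a letter $y\in T$ lies in at most one of them, where its excess is at most $2\rho$. Hence $n-1\le\kappa_1+\kappa_2+2\rho$ if $\tau\ge1$, and in any case $\tau\le2\rho+1$.

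Now \eqref{rho} gives $\rho(\rho-2)\le3\rho+1$, so $\rho$, $\tau$, and $\sigma(w_i)$ are all $O(1)$. By \eqref{kappa}, the numbers $\beta_i=n+1-2\kappa_i$ are $O(1)$. Their sum is at least $2\tau+2$, so we may assume $\beta_1>\tau$. By \eqref{id}, each $x\in R(w_i)$ is separated in $w_i$ from exactly $\beta_i-f(x)$ letters; in particular $f(x)\le\beta_i$.

Whether or not $w_1$ is thin, $|R(w_1)|\ge n/2-O(1)$. Discard from $R(w_1)$ the following letters.
\begin{itemize}
\item Those that occur in another word. There are at most $(\tau+1)\rho$.
\item Those separated in $w_1$ from another letter of $R(w_1)$. If $u,v$ is one such pair, then by Lemma~\ref{basic}(v) every such pair contains a letter separated from $u$ or from $v$. So at most $2\beta_1(\beta_1+1)$ letters are discarded.
\item Those separated in $w_1$ from a letter $p\in R(w_2)$. There are at most $\rho$ such $p$, and each accounts for at most $\kappa_1-i_{w_1}(p)=e_{w_1}(p)\le f(p)\le\beta_2$ letters.
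\end{itemize}
For large $n$ some letter $x$ remains. It has $f(x)=0$, so it is separated from $\beta_1>\tau$ letters of $w_1$. None of these is a filler or lies in $R(w_1)\cup R(w_2)$, so all lie in $T$. This is a contradiction.
\end{proof}

\section{Tiles}

Fix $n$, and let $r,s\in[0,n-2]$ satisfy $r+s+2\equiv0\pmod{n-1}$. They will be the residues of $2(q-1)$ and $-2q$. Put
\[
\gamma=n-\frac{r+s+2}{n-1}\in\{n-2,n-1\}.
\]
A \emph{tile of order $k$} is a packing $W$ with a set of $k$ \emph{core} letters such that:
\begin{itemize}
\item every word has a repeated letter;
\item every core letter is repeated in some word and has $e_W(x)\equiv s\pmod{n-1}$;
\item every other letter occurs in only one word, as a filler.
\end{itemize}
Its \emph{weight} is $a=\sum_x(e_W(x)-s)/(n-1)$, summed over the core, and its \emph{coweight} is $b=\gamma k-a$. Its \emph{load} is the largest number of words containing one letter. Order and weight add under disjoint unions.

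Suppose all letters are core letters. Then the congruence on $e_W(x)$ is equivalent to $d_W^\circ(x)\equiv r\pmod{n-1}$, and \eqref{total} gives
\begin{equation}\label{coweight}
b=\sum_x\frac{d^\circ_W(x)-r}{n-1}+n(k-|W|).
\end{equation}

\subsection{From tiles to codes}

\begin{proposition}\label{complete}
Let $q$ be large in terms of $n$ and $\Delta$, with $s\equiv-2q\pmod{n-1}$. If there is a tile of order $q$, weight $a(N)$, and load at most $\Delta$, then $N\in\Spec(q,n,n-2)$.
\end{proposition}

\begin{proof}
Identify the core with $X=\{1,\dots,q\}$. Implied constants depend on $n$ and $\Delta$.

We modify the packing in steps, and it will never have more than $Cq$ words, where $C$ depends only on $n$. Call a letter of $X$ \emph{quiet} if it lies in fewer than $100nC$ words. All but at most $q/100$ letters are quiet. Each step changes or adds $O(1)$ words. Apart from at most two prescribed letters, it introduces only letters that are quiet when it begins, and each letter is prescribed in $O(1)$ steps. So every letter lies in $O(1)$ words throughout. Consequently, in any set of $q/4$ letters we can find $O(1)$ quiet letters that share no word with each other, and that differ from and share no word with $O(1)$ given letters. We call such a choice \emph{fresh}. It is always made relative to all the other letters involved in the current step.

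First, one word at a time, replace the fillers outside the core by fresh letters of $X$. The result is a packing $W$ on $X$ that covers every pair $(x,x)$, and no excess has changed. Each $x$ lies in $2q-d_W(x)\equiv2q+s\equiv0\pmod{n-1}$ uncovered pairs. The total excess is $qs+(n-1)a(N)=n(n-1)N-2q^2$, so by \eqref{total} there are $\binom n2(N-|W|)$ uncovered pairs. Both facts persist when we add words with $n$ distinct letters.

Let $\Gamma_\uparrow$ be the graph of sets $\{u,v\}$, $u<v$, with $(u,v)$ uncovered, and define $\Gamma_\downarrow$ likewise with $(v,u)$ uncovered. Suppose $u<v$ share no word and one of them lies in the middle third of $X$. Choose $n-2$ fresh letters outside the interval $[u,v]$, list them with $u,v$ in increasing order, and exchange the adjacent letters $u,v$. Adding this word removes the edge $\{u,v\}$, and no other edge, from $\Gamma_\downarrow$.

In this way remove fewer than $\binom n2$ edges, between fresh letters of the middle third, so that $\binom n2$ divides the number of edges of $\Gamma_\downarrow$. Then, for $x=1,\dots,q-1$ in turn, use the following step at most $n-2$ times. Choose fresh letters $z_1,\dots,z_{n-1}$ in the middle third. Take the complete graph on $\{x+1,z_1,\dots,z_{n-1}\}$, replace its edge $\{x+1,z_1\}$ by $\{x,z_1\}$, and remove these $\binom n2$ edges from $\Gamma_\downarrow$. The degree of $x$ drops by one, and modulo $n-1$ no other degree changes except that of $x+1$. So we can make the degrees of $1,\dots,q-1$ divisible by $n-1$. The degree sum shows that the same then holds for $q$.

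Now $\Gamma_\downarrow$ is $K_n$-divisible, and by the two facts above so is $\Gamma_\uparrow$. Both have minimum degree $q-O(1)$, so Theorem~\ref{dec} decomposes them. Write the cliques of $\Gamma_\uparrow$ as increasing words and those of $\Gamma_\downarrow$ as decreasing words. This completes a perfect code with exactly $N$ words.
\end{proof}

\subsection{Tiles of small weight}

\begin{lemma}\label{low}
For each $A$ there are $k_0$ and $\Delta$ with the following property. Let $k\ge k_0$ and $0\le a\le A$. Suppose that $s\ge1$ and $ks+(n-1)a$ is even, or that $s=0$ and $a\in\Ln_n$. Then there is a tile of order $k$, weight $a$, and load at most $\Delta$.
\end{lemma}

\begin{proof}
If $s=0$, take a reduced $\Ln$-witness of value $a$. Let the core consist of its letters and enough new ones, and add $x\,{*}^{\,n-2}x$ for each core letter $x$ that is not yet repeated.

If $s\ge1$, use Lemma~\ref{girth} to obtain a graph on the $k$ core letters in which one vertex $z$ has degree $s+(n-1)a$ and all others have degree $s$. Orient the edges at $z$ towards $z$, and the other edges arbitrarily. Every outdegree is at most $s\le n-2$. For each $x$ take the word \eqref{star}, where $y_1,\dots,y_j$ are the out-neighbors of $x$. As there is no cycle of length three or four, no two letters lie together in two words. The excess of each core letter equals its degree in the graph.
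\end{proof}

\subsection{Tiles of small coweight}

\begin{lemma}\label{high}
For each $B$ there are $k_1$ and $\Delta$ with the following property. Let $k\ge k_1$ and $0\le b\le B$. Suppose that $r\ge1$ and $kr+(n-1)b$ is even, or that $r=0$ and $b\in\Un_n$. Then there is a tile of order $k$, coweight $b$, and load at most $\Delta$.
\end{lemma}

\begin{proof}
We build a packing on $k$ letters, and at the end add $x^n$ for each letter $x$ that is not yet repeated. If $r=0$, start from a reduced $\Un$-witness of value $b$ and apply \eqref{coweight}.

Let $r\ge1$. Fix a letter $z$, give it the target $r+(n-1)b$, and give every other letter the target $r$. By \eqref{coweight}, it suffices to make the loopless degrees equal to these targets, using words with exactly one repeated letter each.

If $r=2$, then $(n-1)b$ is even. Take $y\,z\,y^{n-2}$ for $1+(n-1)b/2$ letters $y\ne z$. Arrange the remaining letters other than $z$ in a cycle $y_1,\dots,y_p$, and take the words $y_i^{n-1}y_{i+1}$, with $y_{p+1}=y_1$.

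If $r\ne2$, split the letters other than $z$ into groups of size $r$, with fewer than $r$ letters left over. When $r=1$, call every grouped letter a \emph{donor}. When $r\ge3$, give each group $\{x,y_1,\dots,y_{r-1}\}$ the word
\[
x\,y_1\,x^{n-r}\,y_2\cdots y_{r-1},
\]
and call $y_2,\dots,y_{r-1}$ donors. In both cases the donors are one short of their targets and are not yet repeated, while the other grouped letters have met their targets. There are at least $(k-r)/3$ donors.

If $u$ is $z$ or a leftover letter, bring it to its target with words $y^{n-1}u$, using a new donor $y$ each time. The targets have even sum, and so do the loopless degrees of any packing, so an even number of donors remain. Pair them off, and give each pair $\{y,y'\}$ the word $y^{n-1}y'$. If they belong to one group, let $y$ be the later of the two in the word of that group, so that $(y,y')$ is uncovered.
\end{proof}

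\section{The spectrum $\Spec(q,n,n-2)$}

\subsection{The general case}

\begin{theorem}\label{main}
For every $n\ge3$ there is $q_0(n)$ such that, for all $q\ge q_0(n)$, the set $\Spec(q,n,n-2)$ consists exactly of the integers $N\in I(q,n)$ that satisfy both of the following conditions.
\begin{enumerate}
\item[(i)] If $n-1$ divides $2q$, then $nN-\dfrac{2q^2}{n-1}\in\Ln_n$.
\item[(ii)] If $n-1$ divides $2(q-1)$, then $\dfrac{2q(q-1)}{n-1}-n(N-q)\in\Un_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{nec}. For sufficiency, let $r,s\in[0,n-2]$ be the residues of $2(q-1)$ and $-2q$ modulo $n-1$. Then $a(N)+b(N)=\gamma q$, and both $qs+(n-1)a(N)$ and $qr+(n-1)b(N)$ are even. By Proposition~\ref{complete}, we need only a tile of order $q$ and weight $a(N)$ whose load is bounded in terms of $n$.

Let $A_0=G(\lfloor n/2\rfloor+1)+1$ and $A=A_0+n^2$, and take $k_0$ from Lemma~\ref{low}. If $a(N)\le A$, apply Lemma~\ref{low} with $k=q$, using (i) when $s=0$. If $b(N)\le\gamma k_0$, apply Lemma~\ref{high} with $k=q$ and $B=\gamma k_0$, using (ii) when $r=0$.

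Otherwise, let $P$ consist of $x^{n-r}y_1\cdots y_r$ and the constant words $y_1^n,\dots,y_r^n$. By \eqref{coweight}, $P$ is a tile of order $r+1$ and coweight $0$, so its weight is $\gamma(r+1)\le n^2$. Choose $j\ge0$ with
\[
a':=a(N)-j\gamma(r+1)\in[A_0,A],
\]
and put $k=q-j(r+1)$. Then $\gamma k=a'+b(N)$, so $k>k_0$. The number $ks+(n-1)a'$ is $qs+(n-1)a(N)$ minus $j$ times the total excess of $P$, so it is even. If $s=0$, it follows from Lemma~\ref{members}(i) that $a'\in\Ln_n$. Lemma~\ref{low} now gives a tile of order $k$ and weight $a'$. Its disjoint union with $j$ copies of $P$ is the required tile.
\end{proof}

\begin{corollary}
Let $n\ge4$ and $q\ge q_0(n)$. If $n-1$ divides neither $2q$ nor $2(q-1)$, then
\[
\Spec(q,n,n-2)=I(q,n).
\]
If $n-1$ divides $2q$, only the $O(n)$ smallest members of $I(q,n)$ can be missing. If $n-1$ divides $2(q-1)$, only the $O(1)$ largest can be missing. The implied constants are absolute.
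\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{members}(i) and (ii).
\end{proof}

\subsection{The missing sizes}

The numbers $a(DL(q,n))$ and $b(DU(q,n))$ lie in $[0,n-1]$. Since $n-1\equiv-1\pmod n$, we have
\begin{equation}\label{res}
\begin{aligned}
a(N)&\equiv2q^2\pmod n&&\text{if $n-1$ divides $2q$},\\
b(N)&\equiv-2q(q-1)\pmod n&&\text{if $n-1$ divides $2(q-1)$}.
\end{aligned}
\end{equation}

\begin{corollary}
If $n\ge5$, $q\equiv0\pmod{n-1}$, and $q\equiv1\pmod n$, then $DL(q,n)\notin\Spec(q,n,n-2)$.
\end{corollary}

\begin{proof}
Here $a(DL(q,n))=2$. Apply Proposition~\ref{nec} and Lemma~\ref{half}.
\end{proof}

\begin{corollary}\label{567}
Let $n\in\{5,6,7\}$ and $q\ge q_0(n)$. Then $\Spec(q,n,n-2)=I(q,n)$, except in the following cases, where exactly the indicated size is missing.
\[
\begin{array}{c|l|l}
n&DL(q,n)\text{ missing}&DU(q,n)\text{ missing}\\\hline
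5&q\equiv4,6\pmod{10}&q\equiv7,9\pmod{10}\\
6&q\equiv5,10\pmod{15}&q\equiv11\pmod{15}\\
7&q\equiv6,9,12,15\pmod{21}&q\equiv10,13,16,19\pmod{21}
\end{array}
\]
\end{corollary}

\begin{proof}
For $n=5,6,7$, the residues of $a(N)$ allowed by \eqref{res} are $\{0,2,3\}$, $\{0,2\}$, and $\{0,1,2,4\}$, respectively. Those of $b(N)$ are $\{0,1,3\}$, $\{0,2\}$, and $\{0,2,3,4\}$. By Lemmas~\ref{members} and \ref{sporadic}, $\Ln_5$ contains every $M\ge3$, $\Ln_6$ contains every even $M\ge6$, and $\Ln_7$ contains $4$ and every $M\ge7$. Also $3,5\in\Un_5$, $4,6\in\Un_6$, and $4,5,7\in\Un_7$. By closure under addition and Lemma~\ref{half}, a nonnegative integer in an allowed residue class is missing from the relevant semigroup exactly when it lies strictly between $0$ and $(n+1)/2$. Solving \eqref{res} for these values gives the table.
\end{proof}

\begin{corollary}\label{gap}
Let $n$ be sufficiently large and $q\ge q_0(n)$. Then $DL(q,n)\in\Spec(q,n,n-2)$ if and only if
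\[
n-1\nmid2q,\qquad\text{or}\qquad n\mid2q^2,\qquad\text{or}\qquad n\mid4q^2-1.
\]
If $n-1\mid2q$ and $n\mid2q^2$, then $DL(q,n)$ and $DU(q,n)$ belong to the spectrum but $DL(q,n)+1$ does not. In particular, the spectrum is then not an interval.
\end{corollary}

\begin{proof}
We may enlarge $q_0(n)$ so that $b(DL(q,n))$ and $a(DU(q,n))$ exceed the thresholds in Lemma~\ref{members}. Then $DL(q,n)$ satisfies condition (ii) of Theorem~\ref{main}, and $DU(q,n)$ satisfies condition (i). This settles the case $n-1\nmid2q$.

Let $n-1\mid2q$, so that $n-1\nmid2(q-1)$. By Lemmas~\ref{members}(iii) and \ref{upton}, $a(DL(q,n))\in\Ln_n$ exactly when it equals $0$ or $(n+1)/2$. By \eqref{res}, these cases are $n\mid2q^2$ and $n\mid4q^2-1$. In the first of them, $a(DL(q,n)+1)=n\notin\Ln_n$.
\end{proof}

\section{Conclusion}

The spectrum of perfect $(4,2)_q$-DCCs is now known for all $q$. For every length $n$, Theorem~\ref{main} gives the spectrum of perfect $(n,n-2)_q$-DCCs for all large $q$. The answer is in closed form when $n\le7$, and for every $n$ when $n-1$ divides neither $2q$ nor $2(q-1)$.

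Three things remain open. For $n\ge8$ we have a finite procedure for $\Ln_n$ and $\Un_n$ but no formula, and we do not know whether the number of missing small sizes is bounded independently of $n$. We have no explicit value of $q_0(n)$, so small alphabets are unsettled for $n\ge5$. Finally, our results say nothing about $t<n-2$.

\end{document}
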